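\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\RHom}{R\mathrm{Hom}_p}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ch}{\mathrm{ch}}

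\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}

\title[Kodaira dimension of Quot schemes]{The Kodaira dimension of Quot schemes over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a very stable vector bundle over a smooth curve of genus $g \ge 2$. We determine the Kodaira dimension of every Quot scheme of subsheaves of $E$ of intermediate rank. If the subsheaves or their quotients are predicted by Riemann--Roch, the Quot scheme has rationally connected fibres over the Jacobian. Otherwise it is of general type, except in one borderline case, where it is a Calabi--Yau fibration over the Jacobian. More generally, we find the maximal rationally connected quotient of each flag Quot scheme whose successive slopes increase by at least $g-1$. For very general $E$ and in an explicit range, we show that every subvariety of the variety of maximal subbundles is of general type.
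\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a complex projective smooth curve of genus $g \ge 2$. The birational geometry of the symmetric products of $C$ is governed by the Riemann--Roch theorem. They are of general type in degree below $g$, birational to the Jacobian in degree $g$, and uniruled thereafter. These varieties are the Quot schemes of a line bundle.

For a bundle $E \to C$ of rank $r \ge 2$ and degree $d$, there are also the Quot schemes $Q_{n,e}(E)$ of subsheaves $F \subset E$ of rank $n$ and degree $e$, where $1 \le n \le r-1$. Set
\[ s \ := \ nd - re . \]
The least value of $s$ for which $Q_{n,e}(E)$ is nonempty is the \textsl{Segre invariant} $s_n(E)$, and the corresponding Quot scheme is the \textsl{variety of maximal subbundles}. Suppose that $E$ is \textsl{very stable}; that is, there is no nonzero nilpotent map $E \to E \otimes K_C$. This holds for general $E$ \cite{Lau}. Then $Q_{n,e}(E)$ is smooth of dimension $s - n(r-n)(g-1)$, and by a theorem of Hirschowitz \cite{Hir} it is nonempty whenever this number is nonnegative. We thus have a large supply of smooth projective varieties, and may ask where they lie in the birational classification.

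Earlier work has concentrated on the two ends of the range of $s$. Maximal subbundles are studied in \cite{LN} for $r=2$, and are counted in \cite{Hol} when finite in number. The Chern numbers of varieties of maximal line subbundles are computed in \cite{Oxb}. In \cite{Hit}, Quot schemes of invertible subsheaves are used to parametrise the inflection points of scrolls. At the other end, for $s \gg 0$ the Quot scheme is irreducible \cite{PR}, and by general theorems on homogeneous fibrations \cite{dJHS, Zhu} the determinant map to $\Pic^e(C)$ has rationally connected general fibre. The closest work to ours is that of Gangopadhyay and Ito \cite{GI}, who describe birational models and canonical divisors of these fibres for quotients of large degree.

Here we answer the question for all $r$, $n$ and $s$. Write
\begin{equation} \label{defChi}
\nu := \min\{ n, r-n \} \quad \hbox{and} \quad \chi := s - \nu r (g-1) = \max\{ \chi(F,E), \chi(E,E/F) \} .
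\end{equation}

\vspace{0.2cm}

\noindent \textbf{Theorem \ref{MainA}.} \textit{Let $E$ be very stable, and suppose $Q = Q_{n,e}(E)$ is nonempty.
\begin{enumerate}
\item[(a)] If $\chi > 0$, then $\det \colon Q \to \Pic^e(C)$ is surjective with rationally connected general fibre. It is birational if $\nu = \chi = 1$, and otherwise $Q$ is uniruled.
\item[(b)] If $\chi = 0$ and $r = 2n \ge 4$, then $Q$ is connected, $K_Q$ is nef and $\kappa(Q) = g$. The general fibre of $\det$ is a Calabi--Yau manifold of dimension $(n^2-1)(g-1)-1$.
\item[(c)] In all other cases, every component of $Q$ is of general type.
\end{enumerate}}

\vspace{0.2cm}

\noindent In particular, the variety of maximal subbundles is of general type if and only if its dimension is at most $\nu^2(g-1)$ (Corollary \ref{MaxSub}).

Much of this is a special case of a result on flags $0 = F_0 \subset F_1 \subset \cdots \subset F_m = E$. We call the numerical type $\tau$ of such a flag \textsl{admissible} if the slopes of the $F_i/F_{i-1}$ increase by at least $g-1$ at each step. For $m=2$ this is Hirschowitz's condition. In {\S} \ref{Merging} we attach to $\tau$ certain Euler characteristics $\chi_{v,j}$, each of which comes with a coarser type $\tau'$, obtained by forgetting $t \ge 1$ consecutive terms of the flag.

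\vspace{0.2cm}

\noindent \textbf{Theorem \ref{MainB}.} \textit{Let $E$ be very stable and $\tau$ admissible, and let $Q_\tau(E)$ be the flag Quot scheme.
\begin{enumerate}
\item[(a)] If $\chi_{v,j} > 0$, then the natural map $Q_\tau(E) \to Q_{\tau'}(E) \times \Pic^0(C)^t$ is surjective with rationally connected general fibre.
\item[(b)] If all $\chi_{v,j} \le 0$, then no component of $Q_\tau(E)$ is uniruled.
\item[(c)] If all $\chi_{v,j} < 0$, then every component of $Q_\tau(E)$ is of general type.
\end{enumerate}}

\vspace{0.2cm}

\noindent Iterating (a), we obtain the maximal rationally connected quotient of $Q_\tau(E)$. This gives a necessary and sufficient numerical condition for the conclusion of \cite{dJHS, Zhu} to hold for these flags (Corollary \ref{MRC}). We do not treat inadmissible types, and for $m \ge 3$ we do not determine the exact Kodaira dimension when $\max \chi_{v,j} = 0$.

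Lastly, in part of the general type range we find the special set in the sense of Lang.

\vspace{0.2cm}

\noindent \textbf{Theorem \ref{MainC}.} \textit{Let $E$ be very general, and suppose $0 < \dim Q_{n,e}(E) \le (\nu-1)(g-1)$. Then the union of the subvarieties of $Q_{n,e}(E)$ which are not of general type is exactly the locus of nonsaturated subsheaves. If $Q_{n,e}(E)$ is the variety of maximal subbundles, then its canonical bundle is ample and all its subvarieties are of general type.}

\vspace{0.2cm}

The article is organised as follows. After collecting background in {\S} \ref{Background}, we express the canonical class in {\S} \ref{SectionCanonical} in terms of the generalised theta classes of the subquotients $F_b/F_a$. (Compare \cite{Sta}, where a canonical class formula is used to show that certain spaces of rational curves are of general type.) In {\S} \ref{SectionCone} we determine the cone spanned by these classes. The key point is that the linear forms defining this cone take the values $-\chi_{v,j}$ on the main term of the canonical class. Thus this term leaves the cone exactly when Riemann--Roch produces maps between the subquotients. The three theorems are then proven in {\S\S} \ref{SectionFlags}--\ref{SectionSub}.

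\subsection*{Notation} We work over $\C$, and write $\gamma := g-1$. The slope of a sheaf $A$ of positive rank over $C$ is $\mu(A)$, and
\[ \chi(A,B) \ := \ \dim \Hom(A,B) - \dim \Ext^1(A,B) \ = \ \rank A \cdot \rank B \cdot \left( \mu(B) - \mu(A) - \gamma \right) . \]
We denote by $\Bun_{r,d}$ the stack of bundles of rank $r$ and degree $d$, by $U(r,d)$ the moduli space of semistable bundles, and by $SU(r,\Lambda)$ its subvariety of bundles of determinant $\Lambda$. Subvarieties are irreducible and closed. A variety is of general type if a desingularisation is, and a point counts as being of general type. A \textsl{Calabi--Yau manifold} is a connected smooth projective variety $Y$ with trivial canonical bundle and $h^i(Y,\cO_Y) = 0$ for $0 < i < \dim Y$. Statements about a general fibre apply over each component of the target.

\section{Quot schemes of very stable bundles} \label{Background}

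Here we fix notation for flags and gather the known results which will be used.

\subsection{Flags} A \textsl{type} is a sequence $\tau = ((r_1,d_1), \ldots , (r_m,d_m))$ with all $r_i \ge 1$. Set $r = \sum r_i$ and $d = \sum d_i$, and $\mu_i := d_i/r_i$. A \textsl{flag of type $\tau$} in a bundle $E$ is a chain of subsheaves
\[ 0 = F_0 \subset F_1 \subset \cdots \subset F_m = E \]
such that $G_i := F_i/F_{i-1}$ has rank $r_i$ and degree $d_i$. It is \textsl{saturated} if all the $G_i$ are locally free. Flags of type $\tau$ in $E$ form a projective scheme $Q_\tau(E)$.

We write $x_a := \rank F_a$ and $y_a := \deg F_a$. For $a<b$ we set $G_{ab} := F_b/F_a$, and denote its rank and slope by $r_{ab}$ and $\mu_{ab}$. The type is \textsl{admissible} if $\mu_{i+1} - \mu_i \ge \gamma$ for $1 \le i \le m-1$.

Let $\Fl_\tau$ be the stack of bundles with a flag of type $\tau$. By \cite[Appendix]{Hof} and induction on $m$, it is smooth and irreducible of dimension $-\sum_{i \le j} \chi(G_j,G_i)$, and the map sending a flag to $(G_1, \ldots , G_m)$ is smooth. In particular a general flag is saturated. By a dimension count, a given dense open substack of $\Fl_\tau$ meets $Q_\tau(E)$ in a dense subset when $E$ is general. We use this frequently.

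The following is due to Hirschowitz \cite{Hir} and Russo--Teixidor i Bigas \cite{RT}; see also \cite[Appendix]{Hof}.

\begin{theorem} \label{Hirsch} Let $A$ and $B$ be general bundles of given ranks and degrees. If $\chi(A,B) \ge 0$, then $\Ext^1(A,B) = 0$. If $\chi(A,B) \ge 1$ and $\rank A < \rank B$, then a general map $A \to B$ is injective with locally free cokernel. \end{theorem}

By \cite{Lau}, very stable bundles are stable and form a nonempty open subset of $U(r,d)$. We record the standard consequences for $Q_\tau(E)$. Let $p \colon C \times Q_\tau(E) \to Q_\tau(E)$ be the projection, let $\cF_a$, $\cG_i$ and $\cG_{ab}$ be the universal sheaves, and write $\RHom := Rp_* R\sHom$.

\begin{lemma} \label{Smooth} \quad
\begin{enumerate}
\item[(a)] If $E$ is very stable, then $\Fl_\tau \to \Bun_{r,d}$ is smooth along $Q_\tau(E)$. The tangent bundle of $Q_\tau(E)$ has class $\sum_{i<j} \RHom(\cG_i,\cG_j)$ in $K$-theory.
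\item[(b)] If $\tau$ is admissible, then $\Fl_\tau \to \Bun_{r,d}$ is surjective, and at a general point of $\Fl_\tau$ all the $G_{ab}$ are stable bundles.
\end{enumerate} \end{lemma}

\begin{proof} (a) Write $\iota_a \colon F_a \to F_{a+1}$ for the inclusion. Deformations of the chain relative to those of $E$ are governed by the complex
\[ \bigoplus_{a=1}^{m-1} \sEnd (F_a) \ \to \ \bigoplus_{a=1}^{m-1} \sHom (F_a,F_{a+1}) , \qquad (u_a) \mapsto (\iota_a u_a - u_{a+1}\iota_a) , \]
where $u_m = 0$. This map is injective. If $\cN$ is its cokernel, the relative tangent and obstruction spaces are $H^0(C,\cN)$ and $H^1(C,\cN)$. By Serre duality, $H^1(C,\cN)^*$ consists of the tuples of maps $F_{a+1} \to F_a \otimes K_C$, $0 \le a \le m-1$, which are compatible with the inclusions. Such a tuple is the same as a map $w \colon E \to E \otimes K_C$ with $w(F_a) \subseteq F_{a-1} \otimes K_C$ for all $a$. As $w$ is nilpotent, it is zero. This proves smoothness, and the same complex shows that the tangent bundle has class $\sum_a \RHom(\cF_a, \cG_{a+1})$.

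(b) For a general flag and $i<j$, we have $\Hom(G_j, G_i \otimes K_C) = \Ext^1(G_i,G_j)^* = 0$ by Theorem \ref{Hirsch}. Hence any $w$ as above is zero, and $\Fl_\tau \to \Bun_{r,d}$ is smooth at this flag. Being proper, the map is surjective.

Applying this to $((r_i,d_i) : a < i \le b)$, we find a stable bundle with a flag of that type. Its direct sum with suitable bundles $G_i$ for the remaining $i$ gives a point of $\Fl_\tau$ at which $G_{ab}$ is stable. We conclude by irreducibility. \end{proof}

\subsection{Reduction to general bundles} \label{Reduction} Let $E$ be very stable, and let $B$ be a connected \'etale neighbourhood of $E$ in the very stable locus which carries a universal family. By Lemma \ref{Smooth}, the relative flag Quot scheme $\cQ \to B$ is smooth and projective. Now plurigenera \cite{Siu}, Hodge numbers, uniruledness and rational connectedness \cite[Chapter IV]{Kol} are invariant in smooth projective families. It therefore suffices to decide the Kodaira dimension and uniruledness of the components of $Q_\tau(E)$ for general $E$.

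The same applies to general fibres. Let $\Phi \colon \cQ \to \cQ'$ be a morphism of smooth projective $B$-schemes which is surjective over a general point of $B$. Then $\Phi$ is surjective. By generic smoothness applied over each $b \in B$, the open subset of $\cQ'$ over which $\Phi$ is smooth is dense in every fibre $\cQ'|_b$. Thus a general fibre of $\Phi|_b$ is deformation equivalent to a general fibre of $\Phi|_{b'}$ for general $b'$.

\subsection{Theta bundles} \label{Theta} Let $W$ be a bundle of slope $\gamma - e/n$. The line bundle $\cL_W := \det R\Gamma(C, F \otimes W)^{-1}$ over $\Bun_{n,e}$ has a canonical section, vanishing where $h^0(C,F \otimes W) \ne 0$. The same construction applies to any flat family of coherent sheaves. We will need the following facts.
\begin{enumerate}
\item[(i)] If $F$ is semistable, there is a $W$ for which this section is nonzero at $F$ \cite{Fal}.
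\item[(ii)] Over the semistable locus, $\cL_W$ descends to an ample line bundle on $U(n,e)$ \cite{DN, Fal}.
\item[(iii)] For $n \ge 2$, the variety $SU(n,\Lambda)$ is unirational, locally factorial and Gorenstein with rational singularities. Its Picard group is $\mathbb Z$, and its anticanonical bundle is $\cL_W$ for $W$ of rank $2n$. (See \cite{DN}. The singularities are rational because it is a good quotient of a smooth variety.)
\item[(iv)] By the dimension formula for Harder--Narasimhan strata, the bundles which are not semistable have codimension at least $(n-1)\gamma+1$ in $\Bun_{n,e}$.
\end{enumerate}

\section{The canonical class} \label{SectionCanonical}

Let $E$ be very stable, and let $Q$ be a component of $Q_\tau(E)$. We regard divisor classes as elements of $H^2(Q,\QQ)$, and call a class \textsl{effective} if it is represented by an effective $\QQ$-divisor.

Let $\cA$ be a flat family over $Q$ of sheaves on $C$ of rank $\rho > 0$ and degree $\delta$. Write $c_1(\cA) = \delta \eta + u + h(\cA)$ for the K\"unneth decomposition, where $\eta$ is the class of a point of $C$ and $h(\cA) \in H^2(Q,\QQ)$. By \cite[VIII.2]{ACGH} we have $u^2 = -2\eta \cdot \theta(\cA)$, where $\theta(\cA)$ is the pullback of the theta class by $\det \cA \colon Q \to \Pic^\delta(C)$. The class $\theta(\cA)$ is nef and effective. Define
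\[ S(\cA) \ := \ -p_* \ch_2(\cA) \quad \hbox{and} \quad T(\cA) \ := \ S(\cA) + \frac{\delta}{\rho} \cdot h(\cA) . \]
For any bundle $W \to C$, Grothendieck--Riemann--Roch gives
\begin{equation} \label{GRRone} -c_1 \left( Rp_* (\cA \otimes W) \right) \ = \ \rank W \cdot \left( S(\cA) + (\gamma - \mu(W)) \cdot h(\cA) \right) . \end{equation}
Thus $T(\cA)$ is the class of $\cL_W$ divided by $\rank W$. From {\S} \ref{Theta} (i) we obtain:

\begin{lemma} \label{Effective} Let $Z$ be a smooth projective variety and $f \colon Z \to Q$ a morphism. If $\cA$ is a semistable bundle at some point of $f(Z)$, then $f^* T(\cA)$ is effective. \qed \end{lemma}

Set $S_a := S(\cF_a)$ and $H_a := -h(\cF_a)$. These vanish for $a = 0$ and $a = m$. Write $\theta_i := \theta(\cG_i)$, and
\begin{equation} \label{defT} T_{ab} \ := \ T(\cG_{ab}) \ = \ S_b - S_a + \mu_{ab}(H_a - H_b) , \qquad T_i \ := \ T_{i-1,i} . \end{equation}
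Applying (\ref{GRRone}) to Grothendieck's embeddings of Quot schemes in Grassmannians, we see that for $N \gg 0$ the class
\begin{equation} \label{Ample} A_N \ := \ \sum_{a=1}^{m-1} \left( S_a + N H_a \right) \end{equation}
is ample on $Q$.

\begin{proposition} \label{Canonical} We have $K_Q = K_0 + \theta_1 + \cdots + \theta_m$, where
\begin{equation} \label{defKzero} K_0 \ := \ \gamma \sum_{a=1}^{m-1} (r_a + r_{a+1}) H_a \ - \ \sum_{i=1}^m r_i T_i . \end{equation}
\end{proposition}

\begin{proof} Consider the symmetric biadditive pairing
\[ \beta(\cA,\cB) \ := \ \rank \cA \cdot S(\cB) + \rank \cB \cdot S(\cA) + p_* \left( c_1(\cA) c_1(\cB) \right) . \]
By Grothendieck--Riemann--Roch,
\[ -c_1 \left( \RHom(\cA,\cB) \right) \ = \ \beta(\cA,\cB) + \gamma \left( \rank \cA \cdot h(\cB) - \rank \cB \cdot h(\cA) \right) . \]
Write $h_i := h(\cG_i) = H_{i-1} - H_i$. By Lemma \ref{Smooth} (a), we obtain
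\[ K_Q \ = \ \sum_{i<j} \beta(\cG_i,\cG_j) + \gamma \sum_{i<j} (r_i h_j - r_j h_i) . \]
As $\sum \cG_i = E$ is pulled back from $C$, we have $\beta(E,E) = 0$. Moreover $\beta(\cG_i,\cG_i) = 2 r_i T_i - 2\theta_i$. Hence the first sum is $\sum_i (\theta_i - r_i T_i)$. Since $\sum h_j = 0$, the second sum is
\[ \sum_j (x_{j-1} + x_j - r) h_j \ = \ \sum_j (x_{j-1} + x_j)(H_{j-1} - H_j) \ = \ \sum_a (r_a + r_{a+1}) H_a . \qedhere \]
\end{proof}

Suppose $m=2$, so that $Q \subseteq Q_{n,e}(E)$. Write $H := H_1$ and $\theta := \theta_1 = \theta_2$. By (\ref{defT}),
\begin{equation} \label{Relation} T_1 + T_2 \ = \ \frac{s}{n(r-n)} \cdot H . \end{equation}
Let $T := T_1$ if $2n \le r$, and $T := T_2$ otherwise. Eliminating the other class with (\ref{Relation}), we find in the notation of (\ref{defChi}) that
\begin{equation} \label{KQuot} K_Q \ = \ -\frac{\chi}{\nu} \cdot H + (r - 2\nu) \cdot T + 2\theta . \end{equation}

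\begin{remark} For $n=1$ we have $T = \theta$ and $K_Q = -\chi H + r\theta$. If $Q_{1,e}(E)$ is a curve, then $\chi = 2-g$, and the Porteous formula gives $\deg H = r^g$ and $\deg \theta = g r^{g-1}$. So its canonical bundle has degree $r^g(2g-2)$, in agreement with \cite{Oxb}. \end{remark}

\section{The cone of theta classes} \label{SectionCone}

\subsection{Motivation} \label{Merging} One way to move a flag along a rational curve is to vary an inclusion $G_{v,j-1} \to G_{vj}$ in a pencil, keeping the isomorphism classes of both sheaves fixed. Dually, one can vary a surjection $G_{j-1,v} \to G_{jv}$. This suggests the following.

\begin{definition} Suppose $1 \le j \le m$ and $v \in \{ 0, \ldots , m \} \setminus \{ j-1, j \}$. Set
\[ \chi_{v,j} \ := \ \begin{cases} \chi(G_{v,j-1}, G_{vj}) & \hbox{if } v \le j-2 ; \\ \chi(G_{j-1,v}, G_{jv}) & \hbox{if } v \ge j+1 . \end{cases} \]
The \textsl{contraction of $\tau$ at $(v,j)$} is the type $\tau'$ of the flag obtained by forgetting the $F_a$ with $v < a < j$ in the first case, and those with $j \le a < v$ in the second. We write $t$ for the number of terms forgotten. \end{definition}

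Any contraction of an admissible type is admissible. For $m=2$, the two numbers just defined are $\chi(F,E)$ and $\chi(E,E/F)$.

\subsection{Triangulations of a polygon} For the rest of this section, assume that $m \ge 2$ and $\mu_1 < \cdots < \mu_m$. We treat the $S_a$ and $H_a$ with $1 \le a \le m-1$ as a basis of an abstract real vector space $V$, set $S_0 = S_m = H_0 = H_m = 0$, and define $T_{ab}$, $A_N$ and $K_0$ in $V$ by (\ref{defT}), (\ref{Ample}) and (\ref{defKzero}). We think of $0, \ldots , m$ as the vertices of a convex polygon, and attach $T_{ab}$ to the chord $ab$. Note that $T_{0m} = 0$.

For each pair $(v,j)$ as above, define a linear form $\xi_{v,j}$ on $V$ by
\[ \left( \xi_{v,j}(H_a), \xi_{v,j}(S_a) \right) \ := \ \begin{cases} (x_a - x_v, \, y_a - y_v) & \hbox{if } v \le a \le j-1 ; \\ (x_v - x_a, \, y_v - y_a) & \hbox{if } j \le a \le v ; \\ (0,0) & \hbox{otherwise.} \end{cases} \]

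\begin{lemma} \label{Forms} \quad
\begin{enumerate}
\item[(a)] We have $\xi_{v,j}(T_{ab}) \ge 0$ for all $a<b$. In a triangulation of the polygon which contains the triangle $\{ v, j-1, j \}$, the only edge with $\xi_{v,j}(T_{ab}) \ne 0$ is the side $\{ j-1, j \}$.
\item[(b)] We have $\xi_{v,j}(K_0) = -\chi_{v,j}$.
\end{enumerate} \end{lemma}

\begin{proof} Reversing the order of the $(r_i,d_i)$ and changing the signs of the degrees exchanges the two cases. So assume $v \le j-2$, and write $\xi = \xi_{v,j}$. From (\ref{defT}) we compute
\[ \xi(T_{ab}) \ = \ \begin{cases} r_{vb} (\mu_{vb} - \mu_{ab}) & \hbox{if } a < v < b \le j-1 ; \\ r_{va} (\mu_{ab} - \mu_{va}) & \hbox{if } v < a \le j-1 < b ; \\ 0 & \hbox{otherwise.} \end{cases} \]
The first two values are positive, since the $\mu_i$ increase. Apart from the side $\{ j-1, j \}$, each chord of one of the first two kinds crosses $\{ v, j \}$ or $\{ v, j-1 \}$. This proves (a).

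For (b), set $z_a := x_a - x_v$. Then
\[ \sum_a (r_a + r_{a+1}) \xi(H_a) \ = \ \sum_{a=v+1}^{j-1} (z_{a+1} - z_{a-1}) z_a \ = \ z_{j-1} z_j . \]
Also $\xi(T_i) = 0$ for $i \ne j$. Therefore
\[ \xi(K_0) \ = \ \gamma \, r_{v,j-1} r_{vj} - r_j r_{v,j-1} (\mu_j - \mu_{v,j-1}) \ = \ -\chi(G_{v,j-1}, G_{vj}) . \qedhere \]
\end{proof}

\begin{proposition} \label{Cone} The convex cone in $V$ spanned by the $T_{ab}$ is defined by the inequalities $\xi_{v,j} \ge 0$. \end{proposition}

\begin{proof} For $a<b<c$, consider the divided difference
\[ H[abc] \ := \ \frac{H_a}{r_{ab} r_{ac}} - \frac{H_b}{r_{ab} r_{bc}} + \frac{H_c}{r_{ac} r_{bc}} . \]
From (\ref{defT}) one has
\begin{equation} \label{Triangle} T_{ac} - T_{ab} - T_{bc} \ = \ r_{ab} r_{bc} (\mu_{bc} - \mu_{ab}) \cdot H[abc] , \end{equation}
and the coefficient on the right is positive.

A triangulation $\Delta$ has $2m-2$ edges other than $0m$. We claim that their classes are a basis of $V$. Suppose a linear form $\xi$ annihilates them. By (\ref{Triangle}), on the vertices of each triangle $\xi(H_a)$ is an affine function of $x_a$. Adjacent triangles give the same function, and it vanishes at $x_0$ and $x_m$. So all $\xi(H_a)$ are zero. Then $\xi(T_i) = 0$ shows that all $\xi(S_a)$ are zero, proving the claim. Let $\sigma_\Delta$ be the simplicial cone spanned by this basis.

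Now suppose $\Delta'$ arises from $\Delta$ by exchanging the diagonals $ac$ and $bd$ of a quadrilateral $a<b<c<d$. We have
\[ r_{ad} \cdot H[acd] \ = \ r_{ab} \cdot H[abc] + r_{bd} \cdot H[bcd] . \]
By (\ref{Triangle}), modulo the classes of the four sides, $H[acd]$, $H[abc]$ and $H[bcd]$ are positive multiples of $-T_{ac}$, $T_{ac}$ and $T_{bd}$ respectively. So a positive combination of $T_{ac}$ and $T_{bd}$ lies in the span of the sides. Hence $\sigma_\Delta$ and $\sigma_{\Delta'}$ lie on opposite sides of their common facet.

Let $\Sigma$ be the union of the $\sigma_\Delta$, and let $\Omega$ be the open convex cone where all $\xi_{v,j} > 0$. By Lemma \ref{Forms} (a), the interior of each $\sigma_\Delta$ is contained in $\Omega$. Remove from $\Omega$ all faces of the $\sigma_\Delta$ of codimension at least two. The remainder $\Omega'$ is connected, and dense in $\Omega$. By Lemma \ref{Forms} (a) again, a facet of $\sigma_\Delta$ obtained by omitting a side of the polygon is disjoint from $\Omega$. Every other facet is obtained by omitting a diagonal, and so has cones of $\Sigma$ on both sides. Thus $\Sigma \cap \Omega'$ is nonempty, open and closed in $\Omega'$. It follows that $\Sigma$ contains the closure of $\Omega$, which is the set where all $\xi_{v,j} \ge 0$. The converse inclusion is Lemma \ref{Forms} (a). \end{proof}

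\begin{remark} View a linear form $\xi$ on $V$ as assigning the velocity $(\xi(S_a), -\xi(H_a))$ to the point $(x_a,y_a)$ of the plane. Then $\xi(T_{ab}) \ge 0$ says that the chord $ab$ is not shrinking. In this language, Proposition \ref{Cone} is the case of points in convex position of the description of extreme expansive motions by Rote, Santos and Streinu \cite{RSS}. \end{remark}

\section{Rationally connected quotients of flag Quot schemes} \label{SectionFlags}

Let $\tau'$ be the contraction of $\tau$ at $(v,j)$. Identify each $\Pic^y(C)$ with $\Pic^0(C)$ by a translation. Recording the determinants of the forgotten terms, we obtain a morphism
\[ \Phi \colon Q_\tau(E) \ \to \ Q_{\tau'}(E) \times \Pic^0(C)^t . \]

\begin{theorem} \label{MainB} Let $E$ be very stable and $\tau$ admissible.
\begin{enumerate}
\item[(a)] If $\chi_{v,j} > 0$, then $\Phi$ is surjective with rationally connected general fibre.
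\item[(b)] If all $\chi_{v,j} \le 0$, then no component of $Q_\tau(E)$ is uniruled.
\item[(c)] If all $\chi_{v,j} < 0$, then every component of $Q_\tau(E)$ is of general type.
\end{enumerate} \end{theorem}

\begin{proof} We may assume that $m \ge 2$ and, by {\S} \ref{Reduction}, that $E$ is general.

(a) As saturated flags are dense, after dualising we may assume $v \le j-2$. Let $\sigma$ be the admissible type $((r_i,d_i) : v < i < j)$. At a general point of $Q_{\tau'}(E)$, the subquotient $G := G_{vj}$ is a general bundle. A point of $Q_\tau(E)$ above it is given by a bundle $A = G_{v,j-1}$ with a flag of type $\sigma$, together with an injection $\varphi \colon A \to G$.

By Lemma \ref{Smooth} (b), the bundle $A$ underlying a general point of $\Fl_\sigma$ is general. As $\chi(A,G) > 0$, Theorem \ref{Hirsch} shows that $\Ext^1(A,G) = 0$ and that $A$ is a subbundle of $G$. The terms of a general flag of type $\sigma$ have general determinants, so $\Phi$ is surjective. We also see that the saturated flags with $\Ext^1(G_{v,j-1}, G_{vj}) = 0$ form a nonempty open substack of $\Fl_\tau$. They are therefore dense in a general fibre of $\Phi$. It suffices to join two such points $(A_0,\varphi_0)$ and $(A_1,\varphi_1)$ of a fibre by a rational curve in that fibre.

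Two bundles of the same rank $k$ and determinant $\Lambda$ lie in a family over $\Aff^1$ with constant determinant. Indeed, for a sufficiently ample $L$, both are extensions of $\Lambda \otimes L^{k-1}$ by $(L^{-1})^{\oplus (k-1)}$. We apply this to the graded pieces of $A_0$ and $A_1$. For bundles $\cA$ and $\cB$ over $C \times \Aff^1$, the restriction map
\[ \Ext^1(\cB,\cA) \ \to \ \Ext^1(\cB|_0,\cA|_0) \oplus \Ext^1(\cB|_1,\cA|_1) \]
is surjective. By induction, there is a family $\{ A_z : z \in \Aff^1 \}$ of bundles with flags of type $\sigma$ which joins $A_0$ to $A_1$, and in which all the determinants are constant.

The set of $z$ with $\Ext^1(A_z,G) = 0$ is an affine open subset containing $0$ and $1$, over which the spaces $\Hom(A_z,G)$ form a vector bundle. Choose a section $\varphi_z$ taking the values $\varphi_0$ and $\varphi_1$. It is injective for all but finitely many $z$, and gives the required rational curve.

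(b) Let $Q$ be a component of $Q_\tau(E)$. By Lemmas \ref{Smooth} (b) and \ref{Effective}, all the $T_{ab}$ are effective on $Q$. By Lemma \ref{Forms} (b) and Proposition \ref{Cone}, the class $K_0$ is a nonnegative combination of the $T_{ab}$, and the coefficients can be taken to be rational. By Proposition \ref{Canonical}, then,
\begin{equation} \label{KminusTheta} K_Q - (\theta_1 + \cdots + \theta_m) \ \hbox{ is effective.} \end{equation}
In particular $K_Q$ is effective, so $Q$ is not uniruled.

(c) For small rational $\epsilon > 0$, all the forms $\xi_{v,j}$ are positive on $K_0 - \epsilon A_N$. As in (b), it follows that $K_Q - \epsilon A_N$ is effective. Since $A_N$ is ample, $K_Q$ is big. \end{proof}

\begin{corollary} \label{MRC} Let $E$ be very stable and $\tau$ admissible. Contract $\tau$ repeatedly at pairs with $\chi_{v,j} > 0$ until none remains. Let $\tau_0$ be the resulting type, and $m_0$ its length.
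\begin{enumerate}
\item[(a)] On each component, the map $Q_\tau(E) \to Q_{\tau_0}(E) \times \Pic^0(C)^{m-m_0}$ is the maximal rationally connected fibration.
\item[(b)] The Abel map $(\det F_a)_a \colon Q_\tau(E) \to \Pic^0(C)^{m-1}$ is surjective with rationally connected general fibre if and only if $m_0 = 1$.
\end{enumerate} \end{corollary}

\begin{proof} (a) The general fibre is rationally connected by Theorem \ref{MainB} (a) and \cite{GHS}. No component of the target is uniruled, by Theorem \ref{MainB} (b).

(b) If $m_0 = 1$, this is (a). For the converse, by {\S} \ref{Reduction} we may assume that $E$ is general. If the Abel map of $Q_\tau(E)$ has the stated property, so does that of $Q_{\tau_0}(E)$. As $Q_{\tau_0}(E)$ is not uniruled, the latter map is birational. Then $\sum \theta_i$ is big, so $Q_{\tau_0}(E)$ is of general type by (\ref{KminusTheta}). Being birational to $\Pic^0(C)^{m_0-1}$, it must be a point. \end{proof}

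\begin{remark} For complete flags, all $\chi_{v,j}$ are nonpositive if and only if $d_{i+1} - d_i \le 2g-2$ for all $i$, and likewise with strict inequalities. So $Q_\tau(E)$ is of general type whenever $g-1 \le d_{i+1} - d_i < 2g-2$ for all $i$. \end{remark}

\section{Kodaira dimension of Quot schemes} \label{SectionQuot}

We return to $m=2$ and the notation (\ref{defChi}). Note that
\begin{equation} \label{dimQ} \dim Q_{n,e}(E) \ = \ s - n(r-n)\gamma \ = \ \chi + \nu^2 \gamma . \end{equation}

\begin{theorem} \label{MainA} Let $E$ be very stable, and suppose $Q = Q_{n,e}(E)$ is nonempty.
\begin{enumerate}
\item[(a)] If $\chi > 0$, then $\det \colon Q \to \Pic^e(C)$ is surjective with rationally connected general fibre. It is birational if $\nu = \chi = 1$, and otherwise $Q$ is uniruled.
\item[(b)] If $\chi = 0$ and $r = 2n \ge 4$, then $Q$ is connected, $K_Q$ is nef and $\kappa(Q) = g$. The general fibre of $\det$ is a Calabi--Yau manifold of dimension $(n^2-1)(g-1)-1$.
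\item[(c)] In all other cases, every component of $Q$ is of general type.
\end{enumerate} \end{theorem}

\begin{proof} As $Q$ is nonempty, the number (\ref{dimQ}) is nonnegative, so the type is admissible. Part (a) follows from Theorem \ref{MainB} (a), since the general fibre has dimension $\chi - 1 + (\nu^2-1)\gamma$. For $\chi < 0$, part (c) is Theorem \ref{MainB} (c).

Suppose from now on that $\chi = 0$. By (\ref{KQuot}),
\begin{equation} \label{Kborder} K_Q \ = \ (r-2\nu) T + 2\theta . \end{equation}
This is nef if $r = 2n$. The remaining assertions are invariant under deformation, so we may assume that $E$ is general. Subbundles are then dense in $Q$, so after dualising we may assume $\nu = n$.

Let $Q'$ be a component of $Q$, and $F$ a general point of $Q'$. Then $F$ is stable. If $\dim \Hom(F,E) \ge 2$, a pencil of maps $F \to E$ gives a rational curve through $F$. This is excluded by Theorem \ref{MainB} (b). Thus
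\begin{equation} \label{homOne} \dim \Hom(F,E) \ = \ 1 , \end{equation}
and the classifying map $Q' \dashrightarrow U(n,e)$ is birational onto its image. By (\ref{dimQ}), the closure $D$ of this image is a divisor.

(c) It remains to treat $n=1$ and $r > 2n \ge 4$. If $n=1$, then $T = \theta$ is big on $Q'$, and $K_Q = r\theta$. Suppose $r > 2n \ge 4$. By {\S} \ref{Theta} (iv), sections of powers of the ample bundle $\cL_W \to U(n,e)$ extend to the smooth stack $\Bun_{n,e}$, and so can be pulled back to all of $Q'$. Hence $T$ is big on $Q'$, and so is $K_Q$ by (\ref{Kborder}).

(b) Here $K_Q = 2\theta$. If $D$ did not dominate $\Pic^e(C)$, it would be a union of fibres $SU(n,\Lambda)$, and hence uniruled. So $\det$ is surjective on each component $Q'$. Let $\Lambda$ be general, and let $Y$ be a component of the fibre of $Q$ over $\Lambda$. Then $Y$ is smooth, and is birational to a prime divisor $Z$ in $M := SU(n,\Lambda)$. As $K_Y$ is numerically trivial, it is torsion \cite{Kaw}. So there is a nonzero $N$-canonical form $\alpha$ on $Y$ for some $N>0$.

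Now $Z$ is a component of the theta divisor
\[ \Theta_E \ = \ \{ F \in M : \Hom(F,E) \ne 0 \} , \]
which is a proper subset of $M$ by Theorem \ref{Hirsch}. By Serre duality, $\Theta_E$ is the divisor of the canonical section of $\cL_W$ for $W = E^* \otimes K_C$. As $W$ has rank $2n$, it is anticanonical by {\S} \ref{Theta} (iii). By adjunction, $\omega_Z^{-1} = \cO_M(\Theta_E - Z)|_Z$. This is ample if $Z \ne \Theta_E$, and trivial otherwise.

On the normalisation of $Z$, the canonical divisor is the pullback of $\omega_Z$ minus the conductor divisor. The form $\alpha$ shows that a multiple of it is effective. Therefore $Z = \Theta_E$ as divisors, and the conductor divisor is zero. Being Cohen--Macaulay, $Z$ is then normal. In particular every $Y$ maps onto $\Theta_E$, so by (\ref{homOne}) there is only one $Y$. Thus the general fibre of $\det$ is connected, and so is $Q$.

Let $w$ be a generator of $\omega_Z$. Then $\alpha$ is a constant multiple of $w^N$, so $w$ is regular on every smooth projective model of $Z$. It follows that $K_Y$ is trivial and, by Kempf's criterion \cite[Lemma 5.12]{KM}, that $Z$ has rational singularities. Hence $H^i(Y,\cO_Y) \cong H^i(Z,\cO_Z)$. By Kawamata--Viehweg vanishing and Serre duality, $H^i(M,\cO_M) = 0$ for $i>0$ and $H^i(M,\omega_M) = 0$ for $i < \dim M$. The sequence
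\[ 0 \ \to \ \omega_M \ \to \ \cO_M \ \to \ \cO_Z \ \to \ 0 \]
now shows that $Y$ is a Calabi--Yau manifold of dimension $\dim M - 1$.

Finally, $\dim Y \ge 2$, so $h^1(Y,\cO_Y) = 0$. The Albanese map of $Q$ therefore factors through $\det$, and every element of $\Pic^0(Q)$ is a pullback from $\Pic^e(C)$. As $K_Q = 2\theta$ in cohomology, a power of the canonical bundle is the pullback of an ample bundle on $\Pic^e(C)$. Hence $\kappa(Q) = g$. \end{proof}

For example, if $g = n = 2$ and $e$ is even, then $M = \PP^3$ and the fibres in (b) are K3 surfaces birational to quartics.

\begin{corollary} \label{MaxSub} Let $E$ be very stable, and write $s_n(E) = n(r-n)(g-1) + \delta$, so that $0 \le \delta \le r-1$. Then the components of the variety of maximal subbundles of rank $n$ are of general type if and only if $\delta \le \nu^2(g-1)$. \end{corollary}

\begin{proof} By (\ref{dimQ}) we have $\chi = \delta - \nu^2\gamma$. Case (b) does not arise, as $n^2\gamma > 2n-1$ for $n \ge 2$. \end{proof}

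\begin{caution} Some hypothesis on $E$ is necessary. For $E = \cO_C^{\oplus r}$ and $e=0$ we have $\chi < 0$, but the Quot scheme is a Grassmannian. \end{caution}

\begin{remark} In \cite[{\S} 4]{Hit}, the $k$th inflection points of the scroll $\PP E$ twisted by $M \in \Pic^0(C)$ are studied by means of the scheme $R^k_M$ of pairs $(x, \, \cO_C(-(k+1)x) \subset K_C M^{-1} \otimes E)$. As $M$ varies, these are the fibres of a map $C \times Q_{1,e}(E) \to \Pic^0(C)$, where $e = 1 - k - 2g$. The expected dimension of $R^k_M$ is exactly $\chi$. So for very stable $E$, the total space of this family, if nonempty, is of general type precisely when each single model is expected to have at most finitely many $k$th inflection points. \end{remark}

\section{Subvarieties of Quot schemes of very general bundles} \label{SectionSub}

We now combine (\ref{KQuot}) with the variational method which Ein \cite{Ein} and Voisin \cite{Voi}, following Clemens, developed for hypersurfaces. The vector fields which this method requires are supplied here by principal parts of endomorphisms.

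\begin{theorem} \label{MainC} Let $E$ be very general, and suppose $0 < \dim Q_{n,e}(E) \le (\nu-1)(g-1)$. Then the union of the subvarieties of $Q_{n,e}(E)$ which are not of general type is exactly the locus of nonsaturated subsheaves. If $Q_{n,e}(E)$ is the variety of maximal subbundles, then its canonical bundle is ample and all its subvarieties are of general type. \end{theorem}

\begin{proof} Write $Q := Q_{n,e}(E)$ and $q := \dim Q$, and let $Q^\circ \subseteq Q$ be the open locus of subbundles. The hypothesis forces $\nu \ge 2$.

A nonsaturated $F$ has colength one in some $F' \in Q_{n,e+1}(E)$. It therefore lies on a $\PP^{n-1}$ of subsheaves of $F'$, so $Q \setminus Q^\circ$ is covered by rational curves. Moreover $Q \setminus Q^\circ$ has dimension at most $(q-r)+n$, so its codimension is at least two.

By {\S} \ref{Theta} (iv), the saturated flags for which $F$ or $E/F$ is not semistable have codimension at least $(\nu-1)\gamma + 1 > q$ in $\Fl_\tau$. As $E$ is general, $F$ and $E/F$ are thus semistable at \emph{every} point of $Q^\circ$.

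Let $f \colon Z \to Q$ be a desingularisation of a subvariety meeting $Q^\circ$, and let $c \le q$ be its codimension. By Lemma \ref{Effective}, the classes $f^*T_1$ and $f^*T_2$ are effective. By (\ref{defT}) and (\ref{Relation}), for $N \gg 0$ both $H$ and the ample class $A_N$ are positive combinations of $T_1$ and $T_2$. Hence $f^*H$ is big. We claim that
\begin{equation} \label{Adjunction} K_Z - f^*(K_Q - cH) \ \hbox{ is effective.} \end{equation}
Granting this, by (\ref{KQuot}) and (\ref{dimQ}) the class $K_Z - \left( \nu\gamma - \frac{q}{\nu} - c \right) f^*H$ is effective. Since
\[ \nu\gamma - \frac{q}{\nu} - c \ \ge \ \nu\gamma - \frac{\nu+1}{\nu} \cdot (\nu-1)\gamma \ = \ \frac{\gamma}{\nu} \ > \ 0 , \]
we conclude that $Z$ is of general type.

To prove (\ref{Adjunction}), let $\cQ \to B$ be as in {\S} \ref{Reduction}. Over $C \times Q^\circ$, let $\cP \subset \sEnd(E)$ be the subbundle of endomorphisms preserving $\cF := \cF_1$, and write $\cG := E/\cF$. First order deformations of a pair $F \subset E$ are classified by the first cohomology of $\cP$. As $B$ is \'etale over the stable locus, the tangent bundle of $\cQ$ restricts to
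\[ T_\cQ|_{Q^\circ} \ \cong \ R^1p_* \cP . \]
For a reduced divisor $D$ of large degree on $C$, we have $R^1p_* \cP(D) = 0$. Hence the coboundary map $\bigoplus_{x \in D} \cP|_x \to T_\cQ|_{Q^\circ}$ is surjective.

An endomorphism preserving a subspace is the sum of one with image in the subspace and one vanishing on it. So $\cP|_x$ is a quotient of $(\cF|_x \oplus \cG|_x^*)^{\oplus r}$. Let $\cH_x := \det \cF|_x^*$, a line bundle on $Q$ of class $H$. Over $Q^\circ$, the bundles
\[ \cF|_x \otimes \cH_x \ \cong \ \wedge^{n-1} \cF|_x^* \quad \hbox{and} \quad \cG|_x^* \otimes \cH_x \ \cong \ \wedge^{r-n-1} \cG|_x \]
are globally generated. Thus $T_\cQ|_{Q^\circ}$ is generated by the images of maps from the $\cH_x^{-1}$. These maps extend to $Q$, since $Q \setminus Q^\circ$ has codimension at least two.

There are countably many relative Hilbert schemes parametrising graphs of maps from smooth projective varieties to the fibres of $\cQ \to B$. As $E$ is very general, by generic smoothness $f$ extends to a map $\cZ \to \cQ$, where $\cZ$ is smooth and proper over an analytic neighbourhood of $E$ in $B$. The differential $T_\cZ|_Z \to f^* T_\cQ$ is generically injective, with cokernel of rank $c$. By the last paragraph, we can complete it to a generic isomorphism
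\[ T_\cZ|_Z \oplus \bigoplus_{i=1}^c f^* \cH_{x_i}^{-1} \ \to \ f^* T_\cQ . \]
Taking determinants, we obtain (\ref{Adjunction}).

Lastly, suppose $Q$ is the variety of maximal subbundles. Then $Q = Q^\circ$, so all subvarieties are of general type. Applying Lemma \ref{Effective} to curves, we see that $T_1$ and $T_2$ are nef. Then $H - \epsilon A_N$ is nef for small $\epsilon > 0$, so $H$ is ample. As $\chi < 0$, the class $K_Q$ is ample by (\ref{KQuot}). \end{proof}

\begin{remark} The variety of maximal subbundles has dimension at most $r-1$. So if $(\nu-1)(g-1) \ge r-1$, the last statement of Theorem \ref{MainC} applies in every degree $d$ for which this variety is not finite. No generality of the curve $C$ is required. \end{remark}

\end{document}
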